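\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\ii{\mathrm i}
\def\dv{\operatorname{div}}
\def\tm{\tilde m}

\title{\bf Ricci flow and Hamilton's theorem\\ on noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ricci flow of conformally flat metrics on the noncommutative two-torus, for any deformation parameter and any complex structure. These metrics are in general not central. Their Levi-Civita connection is given by a Koszul formula, and its Ricci tensor defines a flow. This flow and the Ricci flow of Connes and Moscovici are shown to belong to a single family of quasilinear parabolic equations.

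Hamilton's theorem is proven for the whole family: starting from {\sl any} smooth conformal factor the flow exists for all times and converges exponentially fast, with all derivatives, to a flat metric. The main step bounds the second derivatives of the metric by its curvature. An example shows that the condition defining the family cannot be weakened.
\end{abstract}

\tableofcontents

\section{Introduction}

The noncommutative two-torus is the main testing ground for curvature in noncommutative geometry. In the spectral approach one rescales a flat metric by a conformal factor $e^h$ in the algebra and reads the curvature from the heat expansion of the Laplacian \cite{CT,CM,FK} (see \cite{CK} for a recent account and \cite{HP} for more general metrics). In the algebraic approach one constructs a Levi-Civita connection and differentiates it \cite{Ros,PS,Asc}. On the ordinary torus a basic use of curvature is Hamilton's theorem \cite{Ham}: the Ricci flow $\pa_te^h=\Delta h$ exists for all times and converges to a flat metric (see also \cite{OPS}). We address the problem of whether this remains true when the torus is noncommutative.

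Connes and Moscovici \cite{CM} computed the Ray--Singer determinant of the rescaled Laplacian, proved that its scale invariant version is extremal only at the flat metrics, and proposed its gradient flow as the noncommutative Ricci flow. Another formulation, in terms of eigenvalues, is due to Bhuyain and Marcolli \cite{BM}. Convergence was proven by Duvenhage \cite{Duv} in a finite matrix model, where the flow is an ordinary differential equation. For semilinear equations on noncommutative tori and planes see \cite{Ros08,McD}. We know of no earlier proof of long time existence or convergence for a Ricci flow on the noncommutative torus itself.

The difficulty is that $h$ does not commute with its derivatives. Already for rational deformation parameter the flow is a strongly coupled parabolic system, quadratic in the gradient and critical with respect to its energy. The regularity theory of scalar equations does not apply, and energy might concentrate in finite time. For irrational parameter there are moreover no points and no central cutoff functions with which to localize such a concentration.

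Our starting point is the Riemannian geometry of Aschieri \cite{Asc} (continued in \cite{Asc26}), which is designed for metrics that are dynamical fields. There the connection is only required to be a left module connection. A Koszul formula then determines it for metrics that are not central, and its curvature obeys the Cartan structure equations and has a canonical Ricci contraction. On the torus the connection is that of Rosenberg \cite{Ros}, and on the Moyal plane that of \cite{ABDMSW}. Giving up centrality is necessary for a Ricci flow, since a central metric on an irrational torus is constant. For the conformal factor $u=e^h$ we obtain
\begin{equation}\label{LCflow}
\pa_t u=\frac12\sum_{j=1}^2\pa_j\big(\pa_j(u)\,u^{-1}+u^{-1}\pa_j(u)\big)~.
\end{equation}

In this paper we: {\sl i)} Write \eqref{LCflow} and the Connes--Moscovici flow as members of one family of gradient flows, for which we prove a maximum principle; {\sl ii)} Derive from the structure equations an $L^2$ bound on the second derivatives of $h$ in terms of the Levi-Civita curvature; {\sl iii)} Extend this bound to the whole family by excluding concentration of energy; and {\sl iv)} Prove global existence, uniqueness and smooth exponential convergence to a flat metric, see Theorem \ref{main} and Corollaries \ref{corLC} and \ref{corCM}. No smallness of the initial datum and no arithmetic condition on the deformation parameter are assumed. Throughout we stay in the conformal class of a flat metric, which is where the flow of \cite{CM} is defined.

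Several ideas are borrowed from classical analysis. The identity behind {\sl ii)} is a noncommutative form of the Bochner formula of Eells and Sampson \cite{ES}. The scheme of {\sl iii)}, rescaling and then ruling out a bubble by means of a convex function, comes from harmonic maps \cite{SU,Str,Gor}, and the separation of a concentrated part from a vanishing one is in the spirit of \cite{Lio}. The new ingredient is a substitute for localization: a disc of radius $R$ is replaced by the supremum of $O(R^2)$ translates of a projection. In {\sl iv)} we gain regularity by moving an exponent slightly away from $2$, as in \cite{Mey} and, for parabolic systems in the plane, \cite{NS}.

Section 2 fixes the notation and collects the inequalities we need. In Section 3 the Ricci tensor is computed and the family of flows is introduced. The curvature estimates are in Section 4 and Hamilton's theorem is in Section 5. Section 6 applies it to the individual flows and shows that its hypothesis is sharp.

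\section{Noncommutative tori and functional calculus}

In Section \ref{sob} we recall the Sobolev inequalities, and in Section \ref{fc} the functions of left and right multiplication by a selfadjoint element. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Sobolev norms}\label{sob}

Let $\theta\in\RR$ and let $U_1,U_2$ be unitaries with $U_1U_2=e^{2\pi\ii\theta}U_2U_1$. The smooth noncommutative torus $A$ is the algebra of series $a=\sum_{n\in\ZZ^2}a_nU^n$ with rapidly decreasing coefficients, where $U^n=U_1^{n_1}U_2^{n_2}$. The trace $\tau(a)=a_0$ extends to a faithful normal trace on the von Neumann algebra $M$ generated by $A$ in the GNS representation. We set $(a,b)=\tau(a^*b)$ and $\|a\|_p=\tau(|a|^p)^{1/p}$, with $\|a\|_\infty$ the operator norm. These norms satisfy the usual H\"older and interpolation inequalities \cite{PX}.

Fix $B\in GL_2(\RR)$, let $\RR^2$ act by $\alpha_x(U^n)=e^{\ii x\cdot Bn}U^n$, and let $\pa_1,\pa_2$ be the $*$-derivations generating this action. Varying $B$ gives all constant metrics, hence all the complex structures of \cite{CM,FK}. We write $\Delta=\pa_1^2+\pa_2^2$ and $\pa a=(\pa_1a,\pa_2a)$. For pairs, scalar products and squared norms are summed over the two components.

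For $s>0$ set $|a|_s=\|(-\Delta)^{s/2}a\|_2$, so that $|a|_1=\|\pa a\|_2$ and $|a|_2=\|\Delta a\|_2$. These seminorms are log-convex in $s$, and $\|a-\tau(a)\|_2\leq C|a|_s\leq C'|a|_{s'}$ for $s\leq s'$. The Sobolev space $H^s$ has squared norm $|\tau(a)|^2+|a|_s^2$. The inclusion $H^{s'}\subset H^s$ is compact for $s<s'$, and $A=\bigcap_sH^s$. We denote by $\Pi_N$ the projection onto the Fourier modes $|n|\leq N$.

\begin{lemma}
For all $a\in A$ we have
\begin{align}
\|a\|_p&\leq C|a|_s &&\text{if }\tau(a)=0,~2\leq p\leq\infty,~s>1-2/p~,\label{S1}\\
\|a\|_p&\leq CN^{1-2/p}\big(\|a\|_2+N^{-1}|a|_1\big)&&\text{if }2\leq p<\infty,~N\geq1~,\label{S2}\\
\|\pa a\|_4^2&\leq C|a|_1|a|_2~,\label{S3}\\
\|e^{R^2\Delta}a\|_2&\leq CR^{-1}\|a\|_1&&\text{if }0<R\leq1~,\label{S4}
\end{align}
with constants independent of $a,N,R$. The last inequality holds for all $a\in M$.
\end{lemma}
\begin{proof}
Interpolation between $p=2$ and $p=\infty$ gives $\|a\|_p\leq\|(a_n)\|_{\ell^{p'}}$, where $1/p+1/p'=1$. H\"older's inequality with the weights $|n|^s$ and $1+|n|/N$ then gives \eqref{S1} and \eqref{S2}. For \eqref{S3} apply \eqref{S2} to $\pa_ja$ with $p=4$ and $N=1+|a|_2/|a|_1$. Finally \eqref{S4} follows from $|a_n|\leq\|a\|_1$.
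\end{proof}

\subsection{Modular functional calculus}\label{fc}

The following calculus is standard, cf.\ \cite{CM,Les}. Let $h=h^*\in A$ have spectrum in a compact interval $I$ and let $\phi\in C^\infty(\RR^{d+1})$. Near $I^{d+1}$ write $\phi(s)=\int\hat\phi(\xi)e^{\ii\xi\cdot s}d\xi$ with $\hat\phi$ a Schwartz function, and for $a_1,\dots,a_d\in M$ set
\begin{equation}\label{moi}
\phi_h(a_1,\dots,a_d)=\int\hat\phi(\xi)\,e^{\ii\xi_0h}a_1e^{\ii\xi_1h}\cdots a_de^{\ii\xi_dh}\,d\xi~.
\end{equation}
This does not depend on the choice of $\hat\phi$. With a constant depending only on $\phi$ and $I$,
\begin{equation}\label{Hol}
\|\phi_h(a_1,\dots,a_d)\|_p\leq C\|a_1\|_{p_1}\cdots\|a_d\|_{p_d}~,\qquad \textstyle\frac1p=\sum_i\frac1{p_i}\leq1~.
\end{equation}
For $d=1$, $\phi_h$ is the function $\phi$ of the commuting selfadjoint operators of left and right multiplication by $h$ on $L^2$. Hence if $\phi>0$ then $c\leq\phi_h\leq C$ on $L^2$, and $\phi_h^{-1}=(1/\phi)_h$. If $\phi$ is real and symmetric then $\phi_h$ preserves selfadjointness.

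Derivatives are computed with Duhamel's formula for $e^{\ii\xi h}$. The derivative $\pa_j$ of \eqref{moi} is the sum of the terms where some $a_i$ is differentiated and of $d+1$ further terms. In each of these $\phi$ is replaced by its divided difference in one variable, and $\pa_jh$ is inserted at the corresponding place. The same holds for derivatives with respect to a parameter. In particular
$$\pa_jf(h)=f^{[1]}_h(\pa_jh)~,\qquad f^{[1]}(s,s')=\frac{f(s)-f(s')}{s-s'}~,$$
and \eqref{moi} is a smooth $A$-valued function of $h,a_1,\dots,a_d\in A$. Duhamel's formula also shows that replacing $h$ by $h'$, both with spectrum in $I$, changes \eqref{moi} by at most $C\|h-h'\|_2\prod_i\|a_i\|_\infty$ in $L^2$.

For $w=w^*\in M$, $f\in C^\infty(\RR)$ and $d=2$, cyclicity of the trace in \eqref{moi} gives
\begin{equation}\label{tr}
\tau\big(f(h)\phi_h(w,w)\big)=(w,\psi_hw)~,\qquad
\psi(s,s')=\tfrac12\big(f(s)\phi(s,s',s)+f(s')\phi(s',s,s')\big)~.
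\end{equation}
An even function $m$ of one variable is also regarded as the symmetric function $m(s-s')$. This is the meaning of $m_h$ below.

\section{Riemannian geometry and Ricci flow}

We compute the Ricci tensor of a conformally flat metric and arrive at \eqref{LCflow}. We then recognize it as a gradient flow and study the properties shared by all flows of this kind.

\subsection{Levi-Civita connection and Ricci tensor}

Vector fields form the free left $A$-module with basis $\pa_1,\pa_2$. A Riemannian metric is a positive invertible matrix over $A$ with $g_{jk}=g_{kj}=g_{jk}^*$. Its Levi-Civita connection $\nabla_i\pa_k=\sum_l(\omega_i)_{kl}\pa_l$ is determined by the Koszul formula (\cite[\S 6.2, \S 7.1]{Asc}, \cite[Thm.\ 2.1]{Ros})
\begin{equation}\label{Koszul}
2\sum_l(\omega_i)_{kl}\,g_{lj}=\pa_ig_{jk}+\pa_kg_{ij}-\pa_jg_{ik}~.
\end{equation}
The curvature $[\nabla_1,\nabla_2]$ is left $A$-linear. In any basis of vector fields its matrix is given, in terms of the connection matrices in that basis, by the second Cartan structure equation
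\begin{equation}\label{Cartan}
\Omega=\pa_1\omega_2-\pa_2\omega_1-[\omega_1,\omega_2]~.
\end{equation}
Writing $[\nabla_i,\nabla_j]\pa_k=\sum_lR_{ijk}{}^l\pa_l$, the Ricci tensor of \cite[\S 6.3]{Asc} is $Ric_{jk}=\sum_iR_{ijk}{}^i$. It is in general neither symmetric nor selfadjoint. We project it on the tangent space of the Riemannian metrics and define the {\it Levi-Civita Ricci flow} by
\begin{equation}\label{RF}
\pa_tg_{jk}=-\mathrm{Re}\,(Ric_{jk}+Ric_{kj})~,\qquad \mathrm{Re}\,a:=\tfrac12(a+a^*)~.
\end{equation}

\begin{proposition}
For $g_{jk}=u\delta_{jk}$, with $u\in A$ positive and invertible, equation \eqref{RF} is equivalent to \eqref{LCflow}.
\end{proposition}
\begin{proof}
Set $\eta_j=\pa_j(u)u^{-1}$, $\dv\eta=\pa_1\eta_1+\pa_2\eta_2$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. As in \cite[\S 4]{Ros}, formula \eqref{Koszul} gives $\omega_1=\frac12(\eta_1+\eta_2J)$ and $\omega_2=\frac12(\eta_2-\eta_1J)$. These matrices commute, because $\omega_2=-J\omega_1$. Since
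\begin{equation}\label{MC}
\pa_1\eta_2-\pa_2\eta_1=[\eta_1,\eta_2]~,
\end{equation}
the structure equation reads
\begin{equation}\label{Om}
\Omega=\tfrac12[\eta_1,\eta_2]-\tfrac12(\dv\eta)J~.
\end{equation}
Thus $Ric_{11}=Ric_{22}=-\frac12\dv\eta$ and $Ric_{21}=-Ric_{12}=\frac12[\eta_1,\eta_2]$. The off-diagonal terms cancel in \eqref{RF}, which becomes $\pa_tu=\mathrm{Re}\dv\eta$.
\end{proof}

\subsection{Energy and curvature}

\begin{definition}
A weight is an even positive function $m\in C^\infty(\RR)$ with $m(0)=1$. It is admissible if
\begin{equation}\label{adm}
\tm(r):=m(r)+\tfrac r2m'(r)>0\qquad\text{for all }r\in\RR~.
\end{equation}
The energy $E(h)$ and the curvature $K(h)$ of $h=h^*\in A$ are defined by
$$E(h)=\tfrac12(\pa h,m_h\pa h)~,\qquad \tfrac{d}{d\ep}E(h+\ep a)\big|_{\ep=0}=\tau(aK(h))\quad\text{for all }a=a^*\in A~.$$
Given a symmetric positive function $\Lambda\in C^\infty(\RR^2)$, the flow associated with $(m,\Lambda)$ is
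\begin{equation}\label{flow}
\dot h=-\Lambda_hK(h)~.
\end{equation}
A solution is a smooth curve of selfadjoint elements of $A$ satisfying \eqref{flow}.
\end{definition}

The function $\Lambda$ encodes the scalar product with respect to which the gradient of $E$ is taken. Notice that $\tm=(r^2m)'/2r$.

\begin{lemma}\label{lemK}
For any weight, $K(h)$ is a selfadjoint element of $A$ and
\begin{equation}\label{KQ}
K(h)=-m_h\big(\Delta h-Q_h(\pa h)\big)~,\qquad Q_h(w):=\sum_j\phi_h(w_j,w_j)~,
\end{equation}
where $\phi\in C^\infty(\RR^3)$ depends only on $m$. For every pair $w$ of selfadjoint elements of $M$ and every real $f\in C^\infty(\RR)$,
\begin{align}
\tau\big(f(h)Q_h(w)\big)&=\big(w,(f^{[1]}(\tm-1))_hw\big)~,\label{idQ}\\
\tau\big(f(h)K(h)\big)&=\big(\pa h,(f^{[1]}\tm)_h\pa h\big)~.\label{idK}
\end{align}
\end{lemma}
\begin{proof}
Differentiating $E$ gives $K(h)=-m_h\Delta h+\sum_j\gamma_h(\pa_jh,\pa_jh)$, where, with $m_{ik}=m(s_i-s_k)$,
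$$\gamma(s_0,s_1,s_2)=\frac{m_{01}-m_{12}}{s_0-s_2}-\frac{m_{02}-m_{12}}{s_0-s_1}-\frac{m_{01}-m_{02}}{s_1-s_2}~.$$
The first quotient comes from the variation of $m_h$, after moving $a$ to the front by cyclicity. The other two come from expanding $-\pa_j(m_h\pa_jh)$. (For the weight of Section \ref{exCM} this is the functional relation of \cite{CM}.) Hence \eqref{KQ} holds with $\phi=\gamma/m_{02}$, and $K(h)$ is selfadjoint because $E$ is real.

With $r=s-s'$ we have
\begin{equation}\label{diag}
\phi(s,s',s)=m'(r)+\frac{2(m(r)-1)}r=\frac{2(\tm(r)-1)}r~,
\end{equation}
so that \eqref{idQ} follows from \eqref{tr}. Since $m_h$ is selfadjoint and fixes $f(h)$, we have $\tau(f(h)K(h))=(\pa f(h),\pa h)+\tau(f(h)Q_h(\pa h))$, which gives \eqref{idK}.
\end{proof}

We return to the Levi-Civita connection. For $u=e^h$ set
\begin{equation}\label{Xk}
z=u^{1/2}~,\qquad X_j=z^{-1}\eta_jz=z^{-1}\pa_j(u)z^{-1}~,\qquad \kappa=z^{-1}(\dv\eta)z~.
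\end{equation}
The $X_j$ are selfadjoint, and so is $\kappa=z^{-1}\big(\Delta u-\sum_j\pa_j(u)u^{-1}\pa_j(u)\big)z^{-1}$. Let $\varsigma(r)=\frac{\sinh(r/2)}{r/2}$. The formula for the derivative of $e^h$ gives $X_j=\varsigma_h\pa_jh$ and $z^{-1}\dot uz^{-1}=\varsigma_h\dot h$.

\begin{proposition}\label{LCgrad}
The weight $m=\varsigma^2$ is admissible and its curvature is $K(h)=-\varsigma_h\kappa$. Equation \eqref{LCflow} is the flow \eqref{flow} for this weight and $\Lambda(s,s')=(e^{-s}+e^{-s'})/\big(2m(s-s')\big)$.
\end{proposition}
\begin{proof}
We have $\tm(r)=\sinh(r)/r>0$ and $E=\frac12\sum_j\tau(X_j^2)=\frac12\sum_j\tau(\eta_j^2)$. Along any curve, $\dot\eta_j=\pa_j\zeta+[\zeta,\eta_j]$ with $\zeta=\dot uu^{-1}$. Hence $\dot E=-\tau(\zeta\dv\eta)=-(\varsigma_h\dot h,\kappa)$, which gives $K(h)$. Multiplied on both sides by $z^{-1}$, equation \eqref{LCflow} reads $\varsigma_h\dot h=\frac12(u^{-1}\kappa+\kappa u^{-1})$, which is \eqref{flow}.
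\end{proof}

\subsection{Maximum principle and decay of the energy}

From now until the end of Section 5 the weight $m$ is admissible. We set $\lambda(s)=\Lambda(s,s)$ and fix a primitive $\Psi$ of $1/\lambda$.

\begin{proposition}\label{apriori}
Let $h$ be a solution on $[0,T)$, $T\leq\infty$, and let $I$ be the smallest interval containing the spectrum of $h(0)$. Then the spectrum of $h(t)$ stays in $I$, $\tau(\Psi(h(t)))$ is constant, and
\begin{equation}\label{decay}
\int_0^T\big(\|K(h)\|_2^2+\|\dot h\|_2^2\big)dt\leq C~,\qquad |h(t)|_1\leq Ce^{-ct}~.
\end{equation}
\end{proposition}
\begin{proof}
Let $f$ be smooth and nondecreasing, and let $\Phi'=f/\lambda$. By \eqref{idK},
$$\tfrac d{dt}\tau(\Phi(h))=-\big(\Lambda_h\Phi'(h),K(h)\big)=-\tau\big(f(h)K(h)\big)\leq0~.$$
For $f=1$ equality holds, which is the conservation law. Next choose $f$ vanishing exactly on $I$, and $\Phi$ vanishing on $I$, so that $\Phi>0$ outside $I$. Then $\tau(\Phi(h(t)))=0$. Since $\tau$ is faithful, the spectrum stays in $I$.

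Consequently $E(h)$ is comparable with $|h|_1^2$, $\|\dot h\|_2\leq C\|K(h)\|_2$, and $\dot E=-(K,\Lambda_hK)\leq-c\|K\|_2^2$. This gives the first bound. By \eqref{idK} with $f(s)=s-\tau(h)$,
$$c|h|_1^2\leq\tau\big((h-\tau(h))K(h)\big)\leq C|h|_1\|K(h)\|_2~.$$
Therefore $\dot E\leq-cE$, which gives the second.
\end{proof}

\section{Cartan structure equations and curvature estimates}

Proposition \ref{apriori} controls $K(h)$, while regularity requires control of $\Delta h$. By \eqref{KQ} and \eqref{S3} we have $|h|_2\leq C\|K(h)\|_2+C|h|_1|h|_2$, which is useful only if the energy is small. In this section we remove the smallness condition, first for the Levi-Civita curvature and then in general.

\subsection{Levi-Civita curvature}

We use the notation \eqref{Xk} and pass to the orthonormal basis $z^{-1}\pa_k$. Decompose $z^{-1}\pa_j(z)=\frac12X_j+a_j$, where $a_j^*=-a_j$. Then $D_j=\pa_j+[a_j,\,\cdot\,]$ are $*$-derivations with $\tau\circ D_j=0$, and $[D_1,D_2]=[F,\,\cdot\,]$ with $F=\pa_1a_2-\pa_2a_1+[a_1,a_2]$.

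\begin{lemma}[Structure equations and Bochner identity]
We have
\begin{gather}
F=-\tfrac14[X_1,X_2]~,\quad \sum_jD_jX_j=\kappa~,\quad D_1X_2=D_2X_1~,\quad D_ju=\tfrac12(X_ju+uX_j)~,\label{str}\\
\sum_{i,j}\|D_iX_j\|_2^2+\tfrac12\|[X_1,X_2]\|_2^2=\|\kappa\|_2^2~.\label{Boch}
\end{gather}
\end{lemma}
\begin{proof}
In the orthonormal basis the connection matrices $z^{-1}\omega_jz-z^{-1}\pa_j(z)$ are $-a_1+\frac12X_2J$ and $-a_2-\frac12X_1J$. By \eqref{Cartan} the curvature matrix is
$$-F+\tfrac14[X_1,X_2]-\tfrac12\Big(\sum_jD_jX_j\Big)J~.$$
Since the curvature is $A$-linear, by \eqref{Om} this equals $z^{-1}\Omega z=\frac12[X_1,X_2]-\frac12\kappa J$. This proves the first two equations in \eqref{str}. The third follows from \eqref{MC} and $z^{-1}\pa_i(\eta_j)z=D_iX_j+\frac12[X_i,X_j]$. The fourth follows from $\pa_ju=(\frac12X_j-a_j)u+u(\frac12X_j+a_j)$.

Using the third equation and then integrating by parts twice,
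$$\sum_{i,j}\|D_iX_j\|_2^2=\sum_{i,j}\tau(D_iX_j\,D_jX_i)=\|\kappa\|_2^2-\sum_{i,j}\tau\big(X_j[D_i,D_j]X_i\big)=\|\kappa\|_2^2-2\tau\big(F[X_1,X_2]\big)~.$$
As $[X_1,X_2]$ is skewadjoint, the first equation in \eqref{str} gives \eqref{Boch}.
\end{proof}

\begin{theorem}\label{estLC}
Let $m=\varsigma^2$. For every compact interval $I$ there is $C$ such that $|h|_2\leq C\|K(h)\|_2$ for all $h=h^*\in A$ with spectrum in $I$.
\end{theorem}
\begin{proof}
Let $S=X_1^2+X_2^2$, so that $\|X_j\|_4^2\leq\|S\|_2$. From \eqref{str},
$$\sum_jD_jD_ju=\tfrac12(\kappa u+u\kappa)+\tfrac14(Su+uS)+\tfrac12\sum_jX_juX_j~.$$
Multiply by $S$ and take the trace. Since $\tau(SX_juX_j)\geq0$, H\"older's inequality and \eqref{Boch} give
$$\tfrac12\tau(uS^2)\leq-\sum_j\tau(D_jS\,D_ju)-\tfrac12\tau\big(S(\kappa u+u\kappa)\big)\leq C\|u\|_\infty\|\kappa\|_2\|S\|_2~.$$
Hence $\|S\|_2\leq C\|\kappa\|_2$. As $\pa_jh=\varsigma_h^{-1}X_j$ and $\kappa=-\varsigma_h^{-1}K(h)$, we obtain $\|\pa h\|_4^2\leq C\|K(h)\|_2$. We conclude by \eqref{KQ} and \eqref{Hol}.
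\end{proof}

\subsection{Curvature of an admissible weight}

The sign of the commutator term in \eqref{Boch} reflects the nonpositive curvature of the cone of positive elements. For a general admissible weight no such sign is available. We use instead the positivity of $\tm$, and allow the constant to depend on the energy.

\begin{theorem}[No concentration]\label{est}
For every compact interval $I$ and every $E_0>0$ there is $C$ such that
$$|h|_2\leq C\big(1+\|K(h)\|_2\big)$$
for all $h=h^*\in A$ with spectrum in $I$ and $|h|_1\leq E_0$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence $h_n$ of such elements with $N_n:=|h_n|_2\to\infty$ and $\|K(h_n)\|_2/N_n\to0$. When dealing with the $n$-th term we replace
$$\tau\ \text{ by }\ N_n^2\tau~,\qquad \pa_j\ \text{ by }\ N_n^{-1}\pa_j~,\qquad \alpha_x\ \text{ by }\ \alpha_{x/N_n}~,$$
and compute $\Delta$ and all norms with the rescaled objects. This leaves $|h_n|_1$, \eqref{Hol} and \eqref{idQ} unchanged. We drop the index $n$. Constants are independent of $n$, and $o(1)$ refers to $n\to\infty$. With $v=\pa h$, from \eqref{KQ} and from \eqref{S2} with $N=N_n$ we have
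\begin{equation}\label{resc}
\|v\|_2\leq E_0~,\quad\|\pa v\|_2=\|\Delta h\|_2=1~,\quad\|v\|_4+\|v\|_6\leq C~,\quad\|\Delta h-Q_h(v)\|_2=o(1)~.
\end{equation}
Let $P_R=e^{R^2\Delta}$, where $R$ ranges over $1,2,4,\dots$. For $R\leq N_n$, inequality \eqref{S4} becomes $\|P_Ra\|_2\leq CR^{-1}\|a\|_1$.

\medskip\noindent
{\it 1. The concentrated part of the gradient.} For an integer $i\geq1$ let $v_j^{(i)}\in M$ be the product of the selfadjoint element $v_j$ with its spectral projection for $\{|s|>1/i\}$. This projection has trace at most $i^2E_0^2$, and $\|v^{(i)}_j\|_1\leq iE_0^2$. Passing to a subsequence, $\beta_i=\lim_n\|v^{(i)}\|_2^2$ exists for every $i$, and $\beta_i$ increases to some $\beta\leq E_0^2$. Choose $i_n\to\infty$ so slowly that $w:=v^{(i_n)}$ satisfies $\|w\|_2^2\to\beta$. Then
\begin{equation}\label{tight}
\|v-w\|_\infty=o(1)~,\qquad(v,w)=\|w\|_2^2~,\qquad\lim_n\|w-v^{(i)}\|_2^2=\beta-\beta_i~.
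\end{equation}
Set $q=Q_h(w)$. By \eqref{Hol} and \eqref{resc},
\begin{equation}\label{q}
\|q\|_1\leq C~,\qquad\|q-Q_h(v)\|_2=o(1)~,\qquad\|q-\Delta h\|_2=o(1)~.
\end{equation}
In particular $1-o(1)\leq\|q\|_2\leq C\|w\|_4^2\leq C\|w\|_2^{1/2}\|v\|_6^{3/2}$, hence $\beta>0$. Moreover, $\limsup_n\|P_Rw\|_2\leq(\beta-\beta_i)^{1/2}+Ci/R$ for every $i$, so that
\begin{equation}\label{Pw}
\lim_{R\to\infty}\limsup_n\|P_Rw\|_2=0~.
\end{equation}

\medskip\noindent
{\it 2. The averages of $q$ are small in $L^1$.} We prove that, along a subsequence,
\begin{equation}\label{Pq}
\lim_{R\to\infty}\limsup_n\|P_Rq\|_1=0~.
\end{equation}
The dyadic sum $\sum_RR^2ye^{-2R^2y}$ is bounded for $y\geq0$, hence $\sum_RR^2\|P_R\Delta h\|_2^2\leq CE_0^2$. Passing to a subsequence and using \eqref{q}, the limits $\ell_R=\lim_nR\|P_Rq\|_2$ exist and are square summable. Thus $\ell_R\to0$. It remains to show that $P_Rq$ is almost supported on a projection of trace $O(R^2)$.

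Fix $\ep>0$. By \eqref{tight} there is $i$ with $\|q-Q_h(v^{(i)})\|_1\leq\ep/2$ for large $n$. The map $\xi\mapsto e^{\ii\xi h}$ is Lipschitz in operator norm, uniformly in $n$. Hence, up to an error $\ep/2$ in $L^1$, the integrals \eqref{moi} defining $Q_h(v^{(i)})$ can be replaced by finite Riemann sums whose number of terms is independent of $n$. Each term starts with a factor $e^{\ii\xi_0h}v_j^{(i)}$, so its left support has trace at most $i^2E_0^2$. Let $e$ be the supremum of these supports. The trace is subadditive on suprema of projections, therefore, for large $n$,
\begin{equation}\label{e}
\tau(e)\leq C_\ep~,\qquad\|(1-e)q\|_1\leq\ep~.
\end{equation}

Next, $\|\pa Q_h(v)\|_{4/3}\leq C(\|\pa v\|_2\|v\|_4+\|v\|_4^3)\leq C$, so that $\|\alpha_xQ_h(v)-Q_h(v)\|_{4/3}\leq C|x|$. Let $e'=e\vee\alpha_x(e)$ and multiply $\alpha_xq-q$ on the left by $1-e'$ and by $e'$. Using \eqref{e} for the first product and H\"older's inequality for the second,
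$$\|\alpha_xq-q\|_1\leq2\ep+C(2C_\ep)^{1/4}|x|+2(2C_\ep)^{1/2}\|q-Q_h(v)\|_2~.$$
Hence there is $\delta\in(0,1]$, independent of $n$, such that $\|\alpha_xq-q\|_1\leq3\ep$ for all $|x|\leq\delta$ and large $n$.

We have $P_Rq=\int G_R(x)\alpha_x(q)\,dx$, with $G_R(x)=(4\pi R^2)^{-1}e^{-|x|^2/4R^2}$. Choose $L$, depending only on $\ep$, such that $G_R$ has mass at most $\ep$ outside the disc $|x|\leq LR$, and define
$$e_R=\bigvee\big\{\alpha_y(e)~;~y\in\delta\ZZ^2,~|y|\leq LR+1\big\}~.$$
Then $\tau(e_R)\leq C'_\ep R^2$. Every $x$ in the disc is within distance $\delta$ of one of these $y$, and
$$\|(1-e_R)\alpha_xq\|_1\leq\|\alpha_xq-\alpha_yq\|_1+\|\alpha_y((1-e)q)\|_1\leq4\ep~.$$
It follows that $\|P_Rq\|_1\leq\tau(e_R)^{1/2}\|P_Rq\|_2+C\ep$, with $C$ independent of $\ep$. Thus $\limsup_n\|P_Rq\|_1\leq(C'_\ep)^{1/2}\ell_R+C\ep$. Letting $R\to\infty$ and then $\ep\to0$ proves \eqref{Pq}.

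\medskip\noindent
{\it 3. Conclusion.} Fix $R$. Since $\|h-P_Rh\|_2\leq RE_0$, from \eqref{q} we get
$$o(1)=\tau\big((h-P_Rh)(q-\Delta h)\big)=\tau(hq)-\tau(hP_Rq)+\big(v,(1-P_R)v\big)~.$$
By \eqref{idQ} with $f(s)=s$, the first term is $(w,\tm_hw)-\|w\|_2^2$. For the last one we use $0\leq P_R\leq1$ and \eqref{tight}:
$$\big(v,(1-P_R)v\big)\geq2\big(v,(1-P_R)w\big)-\big(w,(1-P_R)w\big)\geq\|w\|_2^2-2E_0\|P_Rw\|_2~.$$
Adding, and using admissibility,
$$c\|w\|_2^2\leq(w,\tm_hw)\leq\|h\|_\infty\|P_Rq\|_1+2E_0\|P_Rw\|_2+o(1)~.$$
Let $n\to\infty$ and then $R\to\infty$. By \eqref{Pw} and \eqref{Pq} we obtain $\beta=0$, a contradiction.
\end{proof}

\section{Existence and convergence}

We first construct the solution for a short time. We then show that it is bounded in $A$ as long as it is relatively compact in $H^1$, and that the curvature estimates provide this compactness. With $b=\Lambda m>0$ the flow reads
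\begin{equation}\label{par}
\dot h=b_h\big(\Delta h-Q_h(\pa h)\big)~.
\end{equation}

\subsection{Uniqueness and short time existence}

\begin{proposition}[Uniqueness]\label{uniq}
Two solutions with the same initial value coincide.
\end{proposition}
\begin{proof}
On a compact time interval the difference $y=h-h'$ satisfies $\dot y=b_h\Delta y+Y$, with $\|Y\|_2\leq C(\|y\|_2+|y|_1)$ by Section \ref{fc}. Pair this equation with $y-\Delta y$. The term $-(\Delta y,b_h\Delta y)\leq-c|y|_2^2$ absorbs the other occurrences of $|y|_2$, and $\frac d{dt}(\|y\|_2^2+|y|_1^2)\leq C(\|y\|_2^2+|y|_1^2)$. Hence $y=0$.
\end{proof}

\begin{lemma}\label{high}
Let $\Pi$ be the identity or one of the $\Pi_N$, and let $h=\Pi h=h^*$ be a smooth curve in $A$ with $\dot h=-\Pi\Lambda_hK(h)$. Assume that $h$ has spectrum in $I$ and that $|h|_{1+\sigma}\leq C_0$ for some $\sigma\in(0,\frac12]$. Then for every integer $k\geq1$,
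$$\tfrac d{dt}|h|_k^2\leq C-c|h|_k^2~,$$
with constants that depend on $k,I,\sigma,C_0$ but not otherwise on $h$, nor on $\Pi$.
\end{lemma}
\begin{proof}
Let $\pa^{\mathbf j}=\pa_{j_1}\cdots\pa_{j_{k-1}}$. Applied to the right hand side of \eqref{par} it gives $b_h\Delta\pa^{\mathbf j}h+Y_{\mathbf j}$. Here $Y_{\mathbf j}$ is a finite sum of expressions \eqref{moi} with $d\geq2$ arguments, which are derivatives of $h$ of orders $l_i\geq1$ with $\sum_il_i=k+1$. Apply \eqref{Hol} with $p_i=2(k+1)/l_i$ and then \eqref{S1}. The $L^2$ norm of such an expression is at most $C\prod_i|h|_{s_i}$, where
$$s_i=1+\frac{kl_i}{k+1}+\frac\sigma4\in[1+\sigma,k+1]~.$$
By log-convexity $|h|_{s_i}\leq C|h|_{k+1}^{\vartheta_i}$ with $\vartheta_i=(s_i-1-\sigma)/(k-\sigma)$, and
$$\sum_i\vartheta_i=\frac{k-3d\sigma/4}{k-\sigma}<1~.$$
Hence $\|Y_{\mathbf j}\|_2\leq\ep|h|_{k+1}+C_\ep$ for every $\ep>0$. Since $\Pi$ commutes with the derivations and fixes $h$,
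$$\tfrac12\tfrac d{dt}|h|_k^2=-\sum_{\mathbf j}\big(\Delta\pa^{\mathbf j}h\,,\,b_h\Delta\pa^{\mathbf j}h+Y_{\mathbf j}\big)\leq C-c|h|_{k+1}^2~,$$
and we conclude by $|h|_k\leq C|h|_{k+1}$.
\end{proof}

\begin{proposition}[Short time existence]\label{short}
For every $h_0=h_0^*\in A$ there is a solution with $h(0)=h_0$ on an interval $[0,T_0]$, where $T_0>0$ depends only on an upper bound for $\|h_0\|_{H^2}$.
\end{proposition}
\begin{proof}
Consider the ordinary differential equation $\dot h=-\Pi_N\Lambda_hK(h)$, $h(0)=\Pi_Nh_0$, on the selfadjoint part of $\Pi_NA$. As long as $\|h\|_{H^2}^2\leq\|h_0\|_{H^2}^2+1$, the quantities $\|h\|_\infty$, $|h|_{3/2}$ and $\|\dot h\|_2$ are bounded, by \eqref{S1} and \eqref{S3}. Lemma \ref{high} then gives $\frac d{dt}\|h\|_{H^2}^2\leq C$, with $C$ independent of $N$. Thus these approximate solutions exist up to $T_0=1/C$. By the same lemma they are bounded in every $H^k$, and they are uniformly Lipschitz in $L^2$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T_0],H^k)$ for all $k$. The limit solves \eqref{flow}, and differentiating the equation shows that it is smooth in time.
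\end{proof}

\subsection{Regularity}

We use de Simon's theorem \cite{dS}. Let $\mathcal L\geq0$ be a selfadjoint operator on a Hilbert space $\mathcal H$ and let $1<p<\infty$. Then the solution of $\dot y+\mathcal Ly=Z$, $y(t_0)=0$, satisfies $\|\dot y\|_{L^p(t_0,t_1;\mathcal H)}\leq C_p\|Z\|_{L^p(t_0,t_1;\mathcal H)}$. Expanding $\|\dot y+\mathcal Ly\|^2$ shows that we may take $C_2=1$. By the Riesz--Thorin theorem we may then take $C_p\to1$ as $p$ decreases to $2$.

\begin{proposition}\label{reg}
Let $h$ be a solution on $[0,T)$, $T\leq\infty$, whose range is relatively compact in $H^1$. Then $\sup_{t<T}|h(t)|_k<\infty$ for every $k$.
\end{proposition}
\begin{proof}
By compactness $|h-\Pi_Nh|_1\to0$ as $N\to\infty$, uniformly in $t$. Applying \eqref{S3} separately to $h-\Pi_Nh$ and to $\Pi_Nh$ we obtain, for every $\ep>0$ and all $t$,
\begin{equation}\label{small}
\|Q_h(\pa h)\|_2\leq C\|\pa h\|_4^2\leq\ep|h|_2+C_\ep~.
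\end{equation}
Let $I$ be as in Proposition \ref{apriori} and let $0<\nu\leq1/b\leq\mu$ on $I^2$. Take $\mathcal L=-\Delta/\mu$ and fix $p>2$ such that $\rho:=C_p(1-\nu/\mu)<1$.

Fix $\ell\in(0,T)$. For $t_1\in[\ell,T)$ set $t_0=t_1-\ell$ and $y(t)=(t-t_0)h(t)$, and denote by $[\,\cdot\,]$ the norm of $L^p(t_0,t_1;L^2)$. By \eqref{par},
$$Z:=\mu\dot y-\Delta y=(\mu-b_h^{-1})\dot y+b_h^{-1}h-(t-t_0)Q_h(\pa h)~.$$
De Simon's theorem gives $[\mu\dot y]\leq C_p[Z]$ and $[\Delta y]\leq(1+C_p)[Z]$. The operator $\mu-b_h^{-1}$ has norm at most $\mu-\nu$ on $L^2$. Hence, by \eqref{small},
$$[Z]\leq\rho[Z]+\ep(1+C_p)[Z]+C_\ep~.$$
The norm $[Z]$ is finite because $h$ is smooth on $[t_0,t_1]$. Choosing $\ep$ small we obtain $[Z]\leq C$, independently of $t_1$.

Let $0<\sigma<\min(\frac12,1-\frac2p)$. From $y(t_1)=\mu^{-1}\int_{t_0}^{t_1}e^{(t_1-t)\Delta/\mu}Z(t)\,dt$ and H\"older's inequality,
$$\ell\,|h(t_1)|_{1+\sigma}\leq C\int_{t_0}^{t_1}(t_1-t)^{-(1+\sigma)/2}\|Z(t)\|_2\,dt\leq C[Z]\leq C~.$$
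Thus $|h|_{1+\sigma}$ is bounded on $[0,T)$, and Lemma \ref{high} bounds every $|h|_k$.
\end{proof}

\subsection{Hamilton's theorem}

\begin{theorem}[Hamilton's theorem for noncommutative two-tori]\label{main}
Let $\theta\in\RR$ and $B\in GL_2(\RR)$ be arbitrary, let $m$ be an admissible weight and let $\Lambda\in C^\infty(\RR^2)$ be symmetric and positive. For every $h_0=h_0^*\in A$ the flow \eqref{flow} has a unique solution on $[0,\infty)$ with $h(0)=h_0$. There are constants $c,C_k>0$ such that
$$\|h(t)-h_\infty\|_{H^k}\leq C_k\,e^{-ct}\qquad\text{for all }k\geq1,~t\geq0~,$$
where $h_\infty$ is the real number determined by $\Psi(h_\infty)=\tau(\Psi(h_0))$.
\end{theorem}
\begin{proof}
By Propositions \ref{uniq} and \ref{short} there is a unique maximal solution, defined on $[0,T)$. Suppose $T<\infty$. By Proposition \ref{apriori} and Theorem \ref{est} (for the Levi-Civita flow Theorem \ref{estLC} suffices), both $\dot h$ and $\Delta h$ are in $L^2(0,T;L^2)$. For $h_N=h-\Pi_Nh$ we have
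$$\sup_{t<T}|h_N(t)|_1^2\leq|h_N(0)|_1^2+2\int_0^T\|\dot h_N\|_2\|\Delta h_N\|_2\,dt~,$$
and the right hand side tends to zero as $N\to\infty$ by dominated convergence. Since $h$ is bounded in $L^2$, its range is relatively compact in $H^1$. By Proposition \ref{reg} it is bounded in $H^2$, and Proposition \ref{short} extends the solution beyond $T$. Hence $T=\infty$.

By Proposition \ref{apriori}, $|h(t)|_1\to0$ and $\tau(h(t))\in I$. Thus the whole range of $h$ is relatively compact in $H^1$, and Proposition \ref{reg} bounds every seminorm uniformly in time. Then $|h|_k^2\leq|h|_1|h|_{2k-1}\leq C_ke^{-ct}$. Finally, the conservation law gives
$$|\Psi(\tau(h))-\Psi(h_\infty)|=\big|\tau\big(\Psi(\tau(h))-\Psi(h)\big)\big|\leq C\|h-\tau(h)\|_2\leq Ce^{-ct}~.$$
Since $\Psi'>0$ on $I$, the mean $\tau(h(t))$ converges exponentially to $h_\infty$.
\end{proof}

\section{Examples}

We apply Theorem \ref{main} to the flows discussed in the introduction, and then show that admissibility is necessary.

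\subsection{Levi-Civita flow and logarithmic diffusion}

In Proposition \ref{LCgrad} we have $\lambda(s)=e^{-s}$. The conserved quantity is therefore the area $\tau(e^h)$.

\begin{corollary}\label{corLC}
For every positive invertible $u_0\in A$, equation \eqref{LCflow} has a unique smooth positive invertible solution with $u(0)=u_0$, defined for all $t\geq0$. The metrics $u(t)\delta_{jk}$ solve the Ricci flow \eqref{RF} and converge exponentially in $A$ to the flat metric $\tau(u_0)\delta_{jk}$.
\end{corollary}

The choice $m=1$, $\Lambda(s,s')=(s-s')/(e^s-e^{s'})$ gives $\pa_tu=\Delta\log u$, the equation whose finite matrix model is studied in \cite{Duv}. Its solutions on $A$ are likewise global and converge to $\tau(u_0)$.

\subsection{Connes--Moscovici flow}\label{exCM}

Let $\triangle_h$ be the Laplacian on functions of the conformal factor $e^h$, which is antiunitarily equivalent to $e^{-h/2}(-\Delta)e^{-h/2}$. Consider the scale invariant Ray--Singer functional
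$$\mathcal F(h)=-\log{\det}'\triangle_h+\log\tau(e^h)~.$$
The conformal anomaly formula of \cite[\S 4]{CM} states that
$$\mathcal F(h)=\mathcal F(0)-c_0\big(\pa h,(K_+)_h\pa h\big)~,\qquad K_+(r)=\frac4{r^2}-\frac{2\coth(r/2)}r~,$$
where $c_0>0$ depends only on the flat metric. (The dilaton of \cite{CM} is $-h$, and the right hand side is even in $h$.) Thus $\mathcal F-\mathcal F(0)$ is a positive multiple of the energy of the weight $m=-3K_+$. This weight is admissible, because
$$\tm(r)=\frac{3(\sinh r-r)}{2r\sinh^2(r/2)}>0~.$$
The gradient $\mathrm{grad}\,\mathcal F$ with respect to $\tau$, which is the modular Gaussian curvature of \cite{CM}, is the same multiple of $K(h)$. Theorem \ref{main} therefore gives

\begin{corollary}\label{corCM}
For every $h_0=h_0^*\in A$ the Connes--Moscovici flow $\dot h=-\mathrm{grad}\,\mathcal F(h)$ has a unique smooth solution with $h(0)=h_0$. It is defined for all $t\geq0$ and converges exponentially in $A$ to $\tau(h_0)$. The same holds for $\dot h=-\Lambda_h\,\mathrm{grad}\,\mathcal F(h)$, for every smooth symmetric $\Lambda>0$, with the limit given in Theorem \ref{main}.
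\end{corollary}

The second statement covers the gradients with respect to the scalar products of the evolving metric. For example $\tau(e^{h/2}ae^{h/2}a')$ corresponds to $\Lambda=e^{-(s+s')/2}$, and $\int_0^1\tau(e^{yh}ae^{(1-y)h}a')\,dy$ to $\Lambda=(s-s')/(e^s-e^{s'})$. Both flows preserve the area. For $\theta=0$ both reduce, up to a constant rescaling of time, to Hamilton's equation $\pa_te^h=\Delta h$.

\subsection{Harmonic projections}

Let $0<\theta<1$ and let $B$ be the identity. Then $A$ contains projections $e\neq0,1$ that are harmonic, i.e., $[e,\Delta e]=0$ \cite{DLL}. Each $\pa_je$ is off-diagonal with respect to $e$, and differentiating $e^2=e$ twice gives $\Delta e=2(1-2e)\sum_j(\pa_je)^2$. For any weight and any real $r\neq0$, equations \eqref{KQ} and \eqref{diag} then give
$$K(re)=2r\,\tm(r)\,(2e-1)\sum_j(\pa_je)^2~.$$
If the weight is not admissible then, since $\tm(0)=1$, there is $r\neq0$ with $\tm(r)=0$. In that case $h=re$ is a stationary solution of \eqref{flow} that is not a scalar. On these tori the conclusion of Theorem \ref{main} thus holds if and only if the weight satisfies \eqref{adm}.

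\begin{thebibliography}{99}\small
\bibitem{Asc} P. Aschieri, {\it Cartan structure equations and Levi-Civita connection in noncommutative geometry}, arXiv:2006.02761.
\bibitem{Asc26} P. Aschieri, {\it Bianchi identities in noncommutative geometry}, arXiv:2608.24536.
\bibitem{ABDMSW} P. Aschieri, C. Blohmann, M. Dimitrijevi\'c, F. Meyer, P. Schupp, J. Wess, {\it A gravity theory on noncommutative spaces}, Class. Quantum Grav. 22 (2005) 3511.
\bibitem{BM} T. A. Bhuyain, M. Marcolli, {\it The Ricci flow on noncommutative two-tori}, Lett. Math. Phys. 101 (2012) 173.
\bibitem{CK} A. Connes, M. Khalkhali, {\it Spectral Frontiers}, arXiv:2612.00194.
\bibitem{CM} A. Connes, H. Moscovici, {\it Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014) 639.
\bibitem{CT} A. Connes, P. Tretkoff, {\it The Gauss--Bonnet theorem for the noncommutative two torus}, arXiv:0910.0188.
\bibitem{DLL} L. Dabrowski, G. Landi, F. Luef, {\it Sigma-model solitons on noncommutative spaces}, Lett. Math. Phys. 105 (2015) 1663.
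\bibitem{dS} L. de Simon, {\it Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964) 205.
\bibitem{Duv} R. Duvenhage, {\it Noncommutative Ricci flow in a matrix geometry}, J. Phys. A 47 (2014) 045203.
\bibitem{ES} J. Eells, J. H. Sampson, {\it Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964) 109.
\bibitem{FK} F. Fathizadeh, M. Khalkhali, {\it Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. 7 (2013) 1145.
\bibitem{Gor} W. B. Gordon, {\it Convex functions and harmonic maps}, Proc. Amer. Math. Soc. 33 (1972) 433.
\bibitem{HP} H. Ha, R. Ponge, {\it Laplace--Beltrami operators on noncommutative tori}, arXiv:1905.09048.
\bibitem{Ham} R. S. Hamilton, {\it The Ricci flow on surfaces}, Contemp. Math. 71 (1988) 237.
\bibitem{Les} M. Lesch, {\it Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, J. Noncommut. Geom. 11 (2017) 193.
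\bibitem{Lio} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985) 145.
\bibitem{McD} E. McDonald, {\it Nonlinear partial differential equations on noncommutative Euclidean spaces}, J. Evol. Equ. 24 (2024).
\bibitem{Mey} N. G. Meyers, {\it An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963) 189.
\bibitem{NS} J. Ne\v cas, V. \v Sver\'ak, {\it On regularity of solutions of nonlinear parabolic systems}, Ann. Scuola Norm. Sup. Pisa 18 (1991) 1.
\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, {\it Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988) 148.
\bibitem{PS} M. A. Peterka, A. J. L. Sheu, {\it On noncommutative Levi-Civita connections}, arXiv:1511.02901.
\bibitem{PX} G. Pisier, Q. Xu, {\it Non-commutative $L^p$-spaces}, in Handbook of the Geometry of Banach Spaces, vol.~2, North-Holland (2003).
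\bibitem{Ros08} J. Rosenberg, {\it Noncommutative variations on Laplace's equation}, Anal. PDE 1 (2008) 95.
\bibitem{Ros} J. Rosenberg, {\it Levi-Civita's theorem for noncommutative tori}, SIGMA 9 (2013) 071.
\bibitem{SU} J. Sacks, K. Uhlenbeck, {\it The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981) 1.
\bibitem{Str} M. Struwe, {\it On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985) 558.
\end{thebibliography}

\end{document}
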